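\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ind}{\operatorname{index}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{prob*}{\sc Problem}
\newtheorem{mainthm}{\sc Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{mainthm*}{\sc Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Shooting for minimal spheres]{Shooting for minimal spheres\\ in ellipsoids of revolution}
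\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Bettiol and Piccione that a long enough $3$-dimensional ellipsoid of revolution contains any prescribed number of noncongruent nonplanar embedded minimal $2$-spheres. The spheres are found by applying the Intermediate Value Theorem to a single angle. The argument doubles their lower bound for the growth rate of the number of spheres, and recovers the asymptotic behavior, with explicit bounds on area and Morse index.
\end{abstract}

\maketitle

\section{Introduction}

For $a,b,c,d>0$, let
\[
E(a,b,c,d):=\left\{(x_1,x_2,x_3,x_4)\in\R^4:\frac{x_1^2}{a^2}+\frac{x_2^2}{b^2}+\frac{x_3^2}{c^2}+\frac{x_4^2}{d^2}=1\right\}.
\]
A surface in this ellipsoid is \emph{planar} if it lies in a hyperplane. The four sections $\Sigma_i(a):=E(a,b,c,d)\cap\{x_i=0\}$ are planar minimal $2$-spheres, and Yau \cite[p.~127]{yau} raised the following question.

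\begin{prob*}[Yau, 1987]
Can $E(a,b,c,d)$ contain a minimal $2$-sphere that is not planar?
\end{prob*}

The round sphere does not, by Almgren \cite{almgren}. For fixed $b,c,d$ and large $a$, Haslhofer and Ketover \cite{hk} found an embedded example by min-max methods, and Talipov \cite{talipov}, building on work of Wang and Zhou \cite{wz}, has recently found three. Petrides \cite{petrides} obtained examples with $b=c=d$ by optimizing Laplace eigenvalues. For ellipsoids of revolution, Bettiol and Piccione \cite{bp} used global bifurcation theory to prove that the number of examples is unbounded:

\begin{mainthm*}[Bettiol--Piccione]
Fix $b,c,d$, two of which are equal. Then the number of pairwise noncongruent nonplanar embedded minimal $2$-spheres in $E(a,b,c,d)$ tends to infinity with $a$.
\end{mainthm*}

Here two surfaces are \emph{congruent} if an isometry of the ellipsoid takes one to the other. The purpose of this paper is to give a short proof of this theorem, and of its two refinements in \cite{bp}, using only elementary facts about ODEs.

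\subsection{Statement of main results}
After permuting coordinates, we may suppose that $b=c$. We fix $b$ and $d$ and write $E=E(a,b,b,d)$. The sphere $\Sigma_1:=\Sigma_1(a)$ does not depend on $a$; it is denoted $\Sigma_1(\infty)$ in \cite{bp}. The first result contains the Theorem above.

\begin{mainthm}\label{thmA}
Let $N(a)$ count the congruence classes of nonplanar embedded minimal $2$-spheres in $E(a,b,b,d)$. If $a>\max\{b,d\}$, then $N(a)\geq \frac ad-4$. In particular,
\[
\liminf_{a\to+\infty}\frac{N(a)}{a}\geq\frac1d.
\]
\end{mainthm}

The corresponding lower bound in \cite{bp} is $\frac1{2d}$. The second result describes the spheres. We write $|S|$ for the area of a surface $S$.

\begin{mainthm}\label{thmB}
There is a strictly increasing sequence $(a_m)_{m\geq2}$, with $d<a_m\leq\max\{b,(m+2)d\}$, and, for each $a>a_m$, a nonplanar embedded minimal $2$-sphere $S_m(a)\subset E(a,b,b,d)$, such that:
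\begin{enumerate}[\rm (i)]
\item $S_m(a)$ meets $\Sigma_4(a)$ transversely, in exactly $m$ disjoint parallel circles;
\item $|S_m(a)|<m\,|\Sigma_1|$ and $\ind(S_m(a))\geq m-2$;
\item as $a\to+\infty$, the spheres $S_m(a)$ converge to $\Sigma_1$ with multiplicity $m$, smoothly away from $(0,0,0,\pm d)$, and $|S_m(a)|\to m\,|\Sigma_1|$.
\end{enumerate}
Consequently, for every sequence of numbers $\varepsilon_m>0$,
\begin{equation}\label{eq:ratio}
\liminf_{m\to+\infty}\frac{\ind(S_m(a_m+\varepsilon_m))}{|S_m(a_m+\varepsilon_m)|}\geq\frac1{|\Sigma_1|}.
\end{equation}
\end{mainthm}

Statements (i), (iii) and \eqref{eq:ratio} make up the second main result of \cite{bp}, and our $a_m$ are the bifurcation instants of that paper, see Remark~\ref{rem:am}. There, area and index are estimated for fixed $m$ as $a\to+\infty$, whereas (ii) holds for every $a>a_m$. On the other hand, since we work with one ellipsoid at a time, we say nothing about the connected branches of solutions that \cite{bp} constructs along the way.

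\subsection{Overview of proofs}
From \cite{bp} we keep the geometric setup: launch a rotationally invariant minimal disk from each point of the axis of rotation, follow it up to $\Sigma_1$, and close it up by a symmetry if it arrives in the right way. The idea of distinguishing solutions by their intersections with $\Sigma_4(a)$ is also theirs. Constructions of minimal spheres from such profile curves go back to Hsiang \cite{hsiang}.

The simplification comes from parametrizing the disks conformally. The coordinates $x_1$ and $x_4$ then satisfy linear equations
\[
x''+a^{-2}\lambda\,x=0,\qquad y''+d^{-2}\lambda\,y=0,
\]
with the same positive function $\lambda$. This is the rotationally invariant case of Petrides' extension \cite{petrides} to ellipsoids of a theorem of Takahashi \cite{takahashi}. By the first equation, $x$ is concave until it vanishes, so every disk reaches $\Sigma_1$ transversely and is embedded up to that moment. The second equation provides a Pr\"ufer angle $\Theta$ at the moment of arrival, and the disk closes up if $\Theta$ is a multiple of $\frac\pi2$. Our family of disks interpolates between $\Sigma_4(a)$, where $\Theta$ is at least about $\frac{\pi a}{2d}$, and $\Sigma_1$, where $\Theta<\pi$. All intermediate values are attained, and Theorem~\ref{thmA} follows. This argument occupies Sections~\ref{sec:disks} and~\ref{sec:shooting}. It replaces the Plateau problem, the singular spectral theory, the compactness theorem for minimal surfaces, and the local and global bifurcation theorems used in \cite{bp}.

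Theorem~\ref{thmB} is proved in Section~\ref{sec:asymptotic}. The area bound uses the coordinates of $\Sigma_1$ as test functions, in the manner of Hersch \cite{hersch}, and it leads quickly to the convergence. The index is read from the turning of the shooting curve, as is customary for scalar boundary value problems (see \cite{fr,rf}), and we control this turning with the secant argument of Hopf \cite{hopf}.

\section{Preliminaries}

We collect here the classical facts that will be used.

\subsection{Pr\"ufer angles}\label{sub:prufer}
Let $q>0$ be continuous on $\R$, and let $f$ solve $f''+qf=0$, with limits $f(-\infty)>0$ and $f'(-\infty)=0$. The \emph{Pr\"ufer angle} $\theta_f$ is the continuous argument of $f-if'$ with $\theta_f(-\infty)=0$. It is strictly increasing, because
\[
\theta_f'=\frac{f'^2+qf^2}{f^2+f'^2}.
\]
Thus the $n$-th zero of $f$ occurs when $\theta_f=(n-\frac12)\pi$, and $f'$ vanishes exactly when $\theta_f$ is a multiple of $\pi$. We also use Sturm's comparison theorem, in this form: if $q\geq k^2$ on a closed interval of length $\pi/k$, then every solution of $f''+qf=0$ has a zero in that interval. See \cite[Ch.~5]{teschl}.

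\subsection{Congruences}\label{sub:rigid}
By the Beez--Killing rigidity theorem \cite[Ch.~VII, \S6]{kn}, an isometry of a connected hypersurface of $\R^4$ whose second fundamental form has rank $3$ everywhere extends to an isometry of $\R^4$. Hence, if $a>\max\{b,d\}$, every isometry of $E$ preserves the longest axis, and so preserves the function $|x_1|$.

\section{Minimal disks of revolution}\label{sec:disks}

\subsection{Conformal parametrization}
Let $A=\diag(a^{-2},b^{-2},d^{-2})$ and
\[
\mathcal E:=\{X=(x,r,y)\in\R^3:\langle AX,X\rangle=1\}.
\]
A curve $X(t)$ in $\mathcal E$ with $r>0$ generates the surface
\[
F(t,\vartheta)=\big(x(t),\,r(t)\cos\vartheta,\,r(t)\sin\vartheta,\,y(t)\big)
\]
in $E$. The map $F$ is conformal if $|X'|=r$, and it is then minimal if $F_{tt}+F_{\vartheta\vartheta}$ is normal to $E$. We are therefore led to the system
\begin{equation}\label{eq:ode}
x''=-\frac{\lambda}{a^2}\,x,\quad r''=r-\frac{\lambda}{b^2}\,r,\quad y''=-\frac{\lambda}{d^2}\,y,\qquad
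\lambda:=\frac{\langle AX',X'\rangle+r^2/b^2}{|AX|^2}.
\end{equation}
The formula for $\lambda$ is chosen so that every solution satisfies
\begin{equation}\label{eq:conserved}
\langle AX,X\rangle''=0,\qquad \big(|X'|^2-r^2\big)'=-\lambda\,\langle AX,X\rangle'.
\end{equation}

\subsection{Disks issuing from the axis}
The points of $\mathcal E$ with $r=0$ have the form $(a\cos s,0,d\sin s)$. We now construct a solution that leaves each of them at $t=-\infty$.

\begin{proposition}\label{prop:disks}
For $a>0$ and $s\in\R$, there is a solution $X_s\colon\R\to\mathcal E$ of \eqref{eq:ode}, with $|X_s'|=r>0$ and $\lambda>0$, of the form
\begin{equation}\label{eq:ansatz}
X_s=\big((a\cos s)\,u,\ e^t\,v,\ (d\sin s)\,w\big).
\end{equation}
Here $u,v,w$ are real analytic functions of $a$, $s$ and $\zeta=e^{2t}\in[0,+\infty)$, equal to $1$ at $\zeta=0$, and
\begin{equation}\label{eq:uw}
u''+a^{-2}\lambda\,u=0,\qquad w''+d^{-2}\lambda\,w=0.
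\end{equation}
In the coordinate $z=e^{t+i\vartheta}$, the map $F$ extends to a smooth minimal immersion of $\C$ into $E$.
\end{proposition}

\begin{proof}
Regard $U=(u,v,w)$ as a function of $\zeta$, so that $\partial_t=2\zeta\partial_\zeta$. Substituting \eqref{eq:ansatz} gives $\lambda=\zeta\mu$, where
\[
\mu=\frac{4\zeta\,(u_\zeta^2\cos^2s+w_\zeta^2\sin^2s)+b^{-2}\big((v+2\zeta v_\zeta)^2+v^2\big)}{a^{-2}u^2\cos^2s+b^{-4}\zeta v^2+d^{-2}w^2\sin^2s}.
\]
Equations \eqref{eq:ode} and \eqref{eq:uw} hold provided that
\[
(\zeta u_\zeta)_\zeta=-\frac{\mu u}{4a^2},\qquad (\zeta^2v_\zeta)_\zeta=-\frac{\zeta\mu v}{4b^2},\qquad(\zeta w_\zeta)_\zeta=-\frac{\mu w}{4d^2}.
\]
After integration, this is a fixed point problem for $G=U_\zeta$:
\[
G(\zeta)=-\frac14\int_0^1\diag(1,\tau,1)\,(\mu AU)(\tau\zeta)\,\dd\tau,\qquad U(\zeta)=(1,1,1)+\int_0^\zeta G.
\]
Let $G$ range over the holomorphic maps $\{|\zeta|<\epsilon\}\to\C^3$ bounded by a large constant. The expression $\mu AU$ involves $G$ only through $U$ and through terms carrying a factor $\zeta$. So the right-hand side is within $O(\epsilon)$ of a fixed vector, and has Lipschitz constant $O(\epsilon)$ in the sup norm. For small $\epsilon$ it is therefore a contraction, uniformly for $(a,s)$ in a complex neighborhood of any given real value. Its fixed point is holomorphic in $(a,s,\zeta)$ and real for real arguments, as are the iterates starting from $G=0$.

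This defines $X_s$ for $t$ near $-\infty$. By \eqref{eq:conserved}, the function $\langle AX_s,X_s\rangle$ is affine in $t$. It tends to $1$ at $-\infty$, so it equals $1$. Then $|X_s'|^2-r^2$ is constant, and hence zero. Thus $X_s$ moves in the compact set $\mathcal E$ with bounded speed, and extends to all $t\in\R$. The inequality $|r'|\leq|r|$ keeps $r$ positive, so $\lambda>0$. We extend $u$ and $w$ by the linear equations \eqref{eq:uw}; analytic dependence persists by standard ODE theory. Finally, $F=(x,zv,y)$, where $x,v,y$ are analytic functions of $|z|^2$ and $v(0)=1$. So $F$ is a smooth immersion at $z=0$ too.
\end{proof}

The point of the normalization \eqref{eq:ansatz} is that $u$ and $w$ stay nontrivial even when $x\equiv0$ or $y\equiv0$. Note that $u'(-\infty)=w'(-\infty)=0$.

\begin{lemma}\label{lem:T}
The function $u$ has a first zero $T=T(a,s)\in\R$, which depends analytically on $(a,s)$, and $u'<0$ on $(-\infty,T]$.
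\end{lemma}

\begin{proof}
By \eqref{eq:uw}, as long as $u>0$, the derivative $u'$ decreases strictly from its initial value $0$. So $u$ reaches zero in finite time, with $u'<0$. Analyticity of $T$ follows from the Implicit Function Theorem.
\end{proof}

\subsection{Closing up}
Whether the disk $\{t\leq T\}$ extends to a symmetric sphere is decided by one continuous function.

\begin{definition}
The \emph{arrival angle} is $\Theta(a,s):=\theta_w\big(T(a,s)\big)$.
\end{definition}

\begin{proposition}\label{prop:closing}
Suppose that $0<s<\frac\pi2$ and $\Theta(a,s)=\frac{m\pi}2$, for an integer $m\geq2$. Then the closure $S$ of the surface generated by $X_s$ is a smooth nonplanar embedded minimal $2$-sphere. It meets $\Sigma_4(a)$ transversely in exactly $m$ parallel circles, and $\max_S|x_1|=a\cos s$.
\end{proposition}

\begin{proof}
At time $T$ we have $x=0$. Moreover, $y'=0$ if $m$ is even, and $y=0$ if $m$ is odd. In both cases, $\langle AX_s,X_s'\rangle=0$ gives $r'(T)=0$. By uniqueness for \eqref{eq:ode},
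\begin{equation}\label{eq:symmetry}
X_s(2T-t)=\big(-x(t),\,r(t),\,(-1)^my(t)\big).
\end{equation}
So the surface closes up smoothly at $t=+\infty$, as it does at $t=-\infty$. By Lemma~\ref{lem:T} and \eqref{eq:symmetry}, $x$ decreases strictly from $a\cos s$ to $-a\cos s$, so $S$ is embedded.

By Section~\ref{sub:prufer}, $y$ has $\lfloor m/2\rfloor$ zeros before $T$, and vanishes at $T$ exactly when $m$ is odd. By \eqref{eq:symmetry} it has $m$ zeros in all. They are simple, and $y(\pm\infty)\neq0$, which proves the claim about $\Sigma_4(a)$. In particular, $S\cap\{x_4=0\}$ is disconnected. This cannot happen for a hyperplane section of $E$, so $S$ is nonplanar.
\end{proof}

\section{Shooting between the planar solutions}\label{sec:shooting}

In this section, we estimate $\Theta$ at $s=\frac\pi2$ and at $s=0$, where $X_s$ generates $\Sigma_1$ and $\Sigma_4(a)$ respectively, and deduce Theorem~\ref{thmA}.

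\begin{lemma}\label{lem:ver}
For all $a>0$, we have $\Theta(a,\frac\pi2)<\pi$.
\end{lemma}

\begin{proof}
If $s=\frac\pi2$, then $x\equiv0$, and $X_s$ moves with nonzero speed along the half-ellipse $\mathcal E\cap\{x=0,\,r>0\}$, on which $y$ is a coordinate. So $w'=y'/d$ never vanishes, and $\theta_w$ never reaches $\pi$.
\end{proof}

\begin{lemma}\label{lem:hor}
Let $m\geq2$. If $a\geq b$ and $a>(m+2)d$, then $\Theta(a,0)>\frac{m\pi}2$.
\end{lemma}

\begin{proof}
If $s=0$, then $X_s=(a\cos\phi,b\sin\phi,0)$, where $\phi$ increases from $0$ to $\frac\pi2$ as $t$ runs over $(-\infty,T]$. The condition $|X_s'|=r$ reads $\phi'=h(\phi)$, with
\[
h=\frac{b\sin\phi}{\big(b^2+(a^2-b^2)\sin^2\phi\big)^{1/2}},\qquad
h_\phi=\frac{b^3\cos\phi}{\big(b^2+(a^2-b^2)\sin^2\phi\big)^{3/2}}.
\]
Since $a\geq b$, the function $h$ is increasing and concave on $(0,\frac\pi2)$, and hence so is $\sqrt h$. From $u=\cos\phi$ and \eqref{eq:uw}, we get
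\[
a^{-2}\lambda=h^2+hh_\phi\tan\phi\geq h^2.
\]
By \eqref{eq:uw} again, $W=\sqrt h\,w$, as a function of $\phi$, solves
\[
W_{\phi\phi}+qW=0,\qquad q=\frac{\lambda}{d^2h^2}-\frac{(\sqrt h)_{\phi\phi}}{\sqrt h}\geq\frac{a^2}{d^2}.
\]
Put $n=\lfloor m/2\rfloor+1$. Since $n\pi d/a<\frac\pi2$, the interval $(0,\frac\pi2)$ contains $n$ disjoint closed intervals of length $\pi d/a$. Each contains a zero of $W$, by Sturm comparison. Thus $w$ has at least $n$ zeros before $T$, and $\Theta(a,0)>(n-\frac12)\pi\geq\frac{m\pi}2$.
\end{proof}

If $a=d$, then $w=u$, so $\Theta(d,0)=\frac\pi2$. For $m\geq2$ we may therefore define
\begin{equation}\label{eq:am}
a_m:=\sup\left\{a\geq d:\Theta(a,0)\leq\tfrac{m\pi}2\right\},
\end{equation}
and Lemma~\ref{lem:hor} gives $a_m\leq\max\{b,(m+2)d\}$. By continuity, $\Theta(a_m,0)=\frac{m\pi}2$, whence $d<a_2<a_3<\cdots$. For $a>a_m$, Lemma~\ref{lem:ver} gives
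\[
\Theta(a,0)>\tfrac{m\pi}2\geq\pi>\Theta\big(a,\tfrac\pi2\big),
\]
so the Intermediate Value Theorem justifies the following definition.

\begin{definition}\label{def:Sm}
For $m\geq2$ and $a>a_m$, let $s_m$ be the smallest $s\in(0,\frac\pi2)$ with $\Theta(a,s)=\frac{m\pi}2$, and let $S_m(a)$ be the corresponding sphere of Proposition~\ref{prop:closing}.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $a>\max\{b,d\}$. The sphere $S_m(a)$ is defined for all integers $m$ with $2\leq m<\frac ad-2$, and there are at least $\frac ad-4$ of these. Different values of $m$ give different values of $s_m$, and hence of $\max_{S_m(a)}|x_1|=a\cos s_m$. By Section~\ref{sub:rigid}, the spheres are pairwise noncongruent.
\end{proof}

\begin{remark}\label{rem:am}
For $s=0$, the function $w$ is a Jacobi field of $\Sigma_4(a)$, see Section~\ref{sub:index}. The equality $\Theta(a,0)=\frac{m\pi}2$ says that it extends, evenly or oddly, to a Jacobi field on all of $\Sigma_4(a)$ with $m$ nodal circles. This is the condition that characterizes the $m$-th bifurcation instant in \cite{bp}. We make no use of this identification.
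\end{remark}

\section{Area, convergence, and Morse index}\label{sec:asymptotic}

In this section, we prove Theorem~\ref{thmB}. Integrals are over $t\in\R$.

\subsection{Area}
Let $X=(x,r,y)$ be the curve that generates $S_m(a)$, and let $t_1<\dots<t_m$ be the zeros of $y$. By \eqref{eq:ode}, we have $\frac12(|X|^2)''=2r^2-\lambda$, and hence
\begin{equation}\label{eq:area}
|S_m(a)|=2\pi\int r^2=\pi\int\lambda.
\end{equation}
Let $(0,R,Y)$ be the time translate of $X_{\pi/2}$ with $Y(0)=0$. It runs once through the half-ellipse $\mathcal E\cap\{x=0,\,r>0\}$ with speed $R$, and does not depend on $a$. Moreover, $R$ is even, $Y'<0$, and $|\Sigma_1|=2\pi\int R^2$.

\begin{proposition}\label{prop:area}
For all $a>a_m$, we have $|S_m(a)|<m\,|\Sigma_1|$.
\end{proposition}

\begin{proof}
Set $\sigma(t)=\min_j|t-t_j|$, and consider the Lipschitz functions $f=R\circ\sigma$ and $g=Y\circ\sigma$. They satisfy $f^2/b^2+g^2/d^2=1$ and, almost everywhere, $f'^2+g'^2=f^2$. Wherever a smooth function $\eta$ is nonzero,
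\[
f'^2+\frac{\eta''}{\eta}f^2-\Big(\frac{\eta'}{\eta}f^2\Big)'=\Big(f'-\frac{\eta'}{\eta}f\Big)^2\geq0,
\]
and likewise for $g$. Integrate this over $\R$ for $f$ and $\eta=r$, and over each component of $\{y\neq0\}$ for $g$ and $\eta=y$. There are no boundary terms. Indeed, $|r'/r|\leq1$ and $f(\pm\infty)=0$; the function $g$ vanishes at the simple zeros $t_j$ of $y$; and $y'/y\to0$ at $\pm\infty$. By \eqref{eq:ode}, we obtain
\[
\int\frac{\lambda f^2}{b^2}\leq\int\big(f'^2+f^2\big),\qquad \int\frac{\lambda g^2}{d^2}\leq\int g'^2.
\]
Adding these inequalities,
\[
\int\lambda\leq2\int f^2<2\sum_{j=1}^m\int R(t-t_j)^2=\frac{m\,|\Sigma_1|}{\pi},
\]
and \eqref{eq:area} concludes the proof.
\end{proof}

\subsection{Convergence}
We now fix $m$ and let $a$ tend to infinity.

\begin{proposition}\label{prop:limit}
Statement {\rm(iii)} of Theorem~\ref{thmB} holds.
\end{proposition}

\begin{proof}
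We denote by $C$ constants depending only on $m,b,d$. By \eqref{eq:area} and Proposition~\ref{prop:area}, $\int\lambda\leq C$. Let $\xi=\sup|x|$. Integrating the equation for $x$ gives $|x'|\leq C\xi/a^2$. The equation for $r$, with $|r'|\leq r\leq b$, gives
\[
(\sqrt r)''=\frac{r''}{2\sqrt r}-\frac{r'^2}{4r^{3/2}}\geq\frac{\sqrt r}4-C\lambda,
\]
so $\int\sqrt r\leq C$. Since $x$ is monotone and $|x'|\leq r$,
\[
2\xi=\int|x'|\leq\big(\sup|x'|\big)^{1/2}\int\sqrt r\leq\frac{C\sqrt\xi}{a}.
\]
Thus $\xi\leq C/a^2$, and both $x$ and $x'$ tend to zero uniformly.

Fix $\epsilon>0$, and take a sequence $a\to+\infty$ and times $\tau_a$ with $r(\tau_a)\geq\epsilon$. Along a subsequence, $(X,X')(\tau_a)$ converges to a point of the half-ellipse together with a tangent vector to it of length $r$. These are the initial data of a time translate of $(0,R,\pm Y)$. In the region $r>0$, the system \eqref{eq:ode} depends smoothly on $a^{-2}\in[0,+\infty)$. So, along this subsequence, $X(\tau_a+\cdot)$ converges to that translate in $C^\infty_{\rm loc}(\R)$.

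Since $r(t_j)\to b$, this shows first that $X(t_j+\cdot)\to(0,R,\pm Y)$ for each $j$, the sign being that of $-y'(t_j)$. As $Y'\neq0$, it follows that $t_{j+1}-t_j\to+\infty$. Second, since $Y$ changes sign, it shows that for large $a$ all times with $r\geq\epsilon$ lie within a bounded distance of $\{t_1,\dots,t_m\}$. Hence $S_m(a)\cap\{r>\epsilon\}$ consists of $m$ sheets, each converging smoothly to $\Sigma_1\cap\{r>\epsilon\}$. As $x\to0$ uniformly, the rest of $S_m(a)$ lies in neighborhoods of $(0,0,0,\pm d)$ that shrink with $\epsilon$. In particular, $\liminf|S_m(a)|\geq m\,|\Sigma_1|$, and Proposition~\ref{prop:area} gives the opposite bound.
\end{proof}

\subsection{Morse index}\label{sub:index}
We use a simple way of comparing two arguments. Here, the \emph{sign} of a real number is $1$, $0$, or $-1$.

\begin{lemma}\label{lem:angles}
Let $f,g$ be continuous nowhere vanishing complex functions on an interval. Suppose that $\Re f$ and $\Re g$ have the same sign everywhere, and that $f/g>0$ where they vanish. If continuous arguments of $f$ and $g$ differ by less than $\pi$ at one point, then $\arg f-\kappa$ and $\arg g-\kappa$ have the same sign everywhere, for each odd multiple $\kappa$ of $\frac\pi2$.
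\end{lemma}

\begin{proof}
The quotient $f/g$ is never a negative real number, so the arguments differ by less than $\pi$ everywhere. Their cosines have the same sign, and the claim follows.
\end{proof}

\begin{proposition}\label{prop:index}
For all $a>a_m$, we have $\ind(S_m(a))\geq m-2$.
\end{proposition}

\begin{proof}
We omit $a$ from the notation, let $s\in[0,s_m]$, and denote derivatives in $s$ by a dot. Let $\nu_s$ be the unit normal of $X_s$ in $\mathcal E$, chosen continuously with $\nu_0=(0,0,1)$. By Proposition~\ref{prop:disks}, $\psi_s=\langle\dot X_s,\nu_s\rangle$ is the normal speed of a smooth family of minimal immersions of $\C$. So it is a radial Jacobi field:
\[
\psi_s''+r^2\big(|B|^2+\Ric(\nu_s,\nu_s)\big)\psi_s=0,
\]
where $B$ is the second fundamental form, and $\Ric>0$ is the Ricci curvature of $E$. Note that $\psi_0=d\cdot w$. At $t=-\infty$, the nonzero vector $\dot X_s$ is tangent to the axis, hence parallel to $\nu_s$. Thus $\psi_s(-\infty)>0$ by continuity in $s$, and $\psi_s'(-\infty)=0$ by smoothness at $z=0$. Set
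\[
J(s)=(\psi_s-i\psi_s')(T(s)),\qquad P(s)=(y-iy')(T(s))=\varrho(s)\,e^{i\Theta(s)}.
\]
Then $\Phi(s):=\theta_{\psi_s}(T(s))$ is a continuous argument of $J$, with $\Phi(0)=\Theta(0)$. Also, $\varrho=d\sin s\,|w-iw'|(T(s))$ satisfies $\varrho(0)=0$, $\dot\varrho(0)>0$, and $\varrho>0$ for $s>0$.

\smallskip
\emph{Step 1: $P$ is injective, and $f=\dot P$, $g=J$ satisfy the hypotheses of Lemma~\ref{lem:angles}.}
At time $T(s)$ we have $x=0$, $r>0$ and $x'<0$. So the relations
\begin{equation}\label{eq:constraints}
\langle AX,X\rangle=1,\qquad\langle AX,X'\rangle=0,\qquad|X'|^2=r^2
\end{equation}
determine $(X_s,X_s')(T(s))$ from $P(s)$. These data determine the limit of $X_s$ at $-\infty$, and hence $s$.

Let $V(t)=\partial_s\big[X_s(T(s)+t)\big]$, so that $\langle V(t),\nu_s\rangle=\psi_s(T(s)+t)$, and $\dot P$ is the $y$-component of $V(0)-iV'(0)$. The tangent plane to $\mathcal E$ at $X_s(T(s))$ has the orthogonal basis $(1,0,0)$ and $\mathbf e=\big(0,-\frac{b^2y}{d^2r},1\big)$. The coefficient $k$ of $\mathbf e$ in $\nu_s$ is nonzero, because $x'\neq0$. It equals $1$ at $s=0$, so it is positive. Since $V(0)=(\Re\dot P)\,\mathbf e$, we have
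\[
\Re J=k\,|\mathbf e|^2\Re\dot P.
\]
If this vanishes, then $V(0)=0$, and differentiating \eqref{eq:constraints} in $s$ shows that $V'(0)$ is orthogonal to $AX_s$ and $X_s'$. Then $V'(0)=\psi_s'(T(s))\,\nu_s$, so $\dot P=kJ$. In particular, $\dot P$ never vanishes, since $J$ does not. We let $\Psi$ be the continuous argument of $\dot P$ with $\Psi(0)=\Theta(0)=\Phi(0)$.

\smallskip
\emph{Step 2: $\Psi(s_m)\geq\frac{(m-2)\pi}2$.}
The function $\Psi-\Theta$ is the continuous argument of $e^{-i\Theta}\dot P=\dot\varrho+i\varrho\dot\Theta$ that vanishes at $s=0$. By Step 1, the curve $\Gamma=\varrho+i\Theta$ is injective and $\dot\Gamma\neq0$. So the difference quotient
\[
\frac{\Gamma(s)-\Gamma(s')}{s-s'},\qquad0\leq s'\leq s\leq s_m,
\]
extended by $\dot\Gamma$ on the diagonal, is continuous and nowhere zero on a triangle. It therefore has a continuous argument $\omega(s',s)$, with $|\omega(0,0)|<\frac\pi2$. On the side $s'=0$ its real part is positive, so $|\omega(0,s_m)|<\frac\pi2$. On the side $s=s_m$, $s'<s_m$, its imaginary part is negative, because $\Theta(s')>\Theta(s_m)$ by Definition~\ref{def:Sm}. Hence $\omega(s',s_m)\in(-\pi,0)$ there, and $\omega(s_m,s_m)\geq-\pi$. Lemma~\ref{lem:angles}, applied on $(0,s_m]$ to $i(\dot\varrho+i\dot\Theta)$ and $i(\dot\varrho+i\varrho\dot\Theta)$, now gives $\Psi(s_m)-\Theta(s_m)\geq-\pi$.

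\smallskip
\emph{Step 3: nodal domains.}
We may assume $m\geq3$. Let $n=\lfloor\frac{m-1}2\rfloor$. By Steps 1 and 2 and Lemma~\ref{lem:angles}, we have $\Phi(s_m)\geq(n-\frac12)\pi$, with strict inequality if $m$ is even. So $\psi_{s_m}$ has at least $n$ zeros in $(-\infty,T]$, and in $(-\infty,T)$ if $m$ is even. The first $n$ zeros bound $n$ nodal domains in $S_m(a)\cap\{x_1>0\}$. Take these together with their images under the symmetry \eqref{eq:symmetry}, and discard one domain if $m$ is odd. This leaves $m-2$ disjoint domains whose complement has interior points, each carrying a nonzero radial Jacobi field that vanishes on its boundary.

Extended by zero, these fields span an $(m-2)$-dimensional subspace of $W^{1,2}(S_m(a))$ on which the second variation of area vanishes. If the index were less than $m-2$, some nonzero element of this subspace would be orthogonal to all eigenfunctions of the Jacobi operator with negative eigenvalue. It would then be a Jacobi field on all of $S_m(a)$. But a radial Jacobi field that vanishes on an open set is zero, a contradiction.
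\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Take $a_m$ from \eqref{eq:am} and $S_m(a)$ from Definition~\ref{def:Sm}. Statement (i) is part of Proposition~\ref{prop:closing}, statement (ii) combines Propositions~\ref{prop:area} and~\ref{prop:index}, and (iii) is Proposition~\ref{prop:limit}. By (ii), the quotient in \eqref{eq:ratio} is at least $\frac{m-2}{m\,|\Sigma_1|}$, which proves \eqref{eq:ratio}.
\end{proof}

\begin{thebibliography}{Alm66}

\bibitem[Alm66]{almgren}
{\sc F.~J. Almgren, Jr.}, \emph{Some interior regularity theorems for minimal surfaces and an extension of Bernstein's theorem}, Ann. of Math. (2) \textbf{84} (1966), 277--292.

\bibitem[BP21]{bp}
{\sc R.~G. Bettiol and P.~Piccione}, \emph{Nonplanar minimal spheres in ellipsoids of revolution}, arXiv:2111.14995.

\bibitem[FR91]{fr}
{\sc G.~Fusco and C.~Rocha}, \emph{A permutation related to the dynamics of a scalar parabolic PDE}, J. Differential Equations \textbf{91} (1991), 111--137.

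\bibitem[HK19]{hk}
{\sc R.~Haslhofer and D.~Ketover}, \emph{Minimal 2-spheres in 3-spheres}, Duke Math. J. \textbf{168} (2019), 1929--1975.

\bibitem[Her70]{hersch}
{\sc J.~Hersch}, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{270} (1970), A1645--A1648.

\bibitem[Hop35]{hopf}
{\sc H.~Hopf}, \emph{\"Uber die Drehung der Tangenten und Sehnen ebener Kurven}, Compositio Math. \textbf{2} (1935), 50--62.

\bibitem[Hsi83]{hsiang}
{\sc W.-Y. Hsiang}, \emph{Minimal cones and the spherical Bernstein problem. I}, Ann. of Math. (2) \textbf{118} (1983), 61--73.

\bibitem[KN69]{kn}
{\sc S.~Kobayashi and K.~Nomizu}, \emph{Foundations of differential geometry, Vol.~II}, Interscience, New York, 1969.

\bibitem[Pet23]{petrides}
{\sc R.~Petrides}, \emph{Laplace eigenvalues and non-planar minimal spheres into 3-dimensional ellipsoids}, arXiv:2304.12119.

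\bibitem[RF20]{rf}
{\sc C.~Rocha and B.~Fiedler}, \emph{Meanders, zero numbers and the cell structure of Sturm global attractors}, arXiv:2002.00218.

\bibitem[Tak66]{takahashi}
{\sc T.~Takahashi}, \emph{Minimal immersions of Riemannian manifolds}, J. Math. Soc. Japan \textbf{18} (1966), 380--385.

\bibitem[Tal26]{talipov}
{\sc T.~Talipov}, \emph{Minimal spheres and scalar curvature}, arXiv:2605.21607.

\bibitem[Tes12]{teschl}
{\sc G.~Teschl}, \emph{Ordinary differential equations and dynamical systems}, Graduate Studies in Mathematics, vol.~140, Amer. Math. Soc., Providence, RI, 2012.

\bibitem[WZ23]{wz}
{\sc Z.~Wang and X.~Zhou}, \emph{Existence of four minimal spheres in $S^3$ with a bumpy metric}, arXiv:2305.08755.

\bibitem[Yau87]{yau}
{\sc S.-T. Yau}, \emph{Nonlinear analysis in geometry}, Enseign. Math. (2) \textbf{33} (1987), 109--158.

\end{thebibliography}

\end{document}
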